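\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\def\D{\Delta}
\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bG{\mathbb{G}}
\def\bL{\mathbb{L}}
\def\bP{\mathbb{P}}
\def\bT{\mathbb{T}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tred}{\mathrm{tred}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tors}{\mathrm{tors}}
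\newcommand{\pt}{\mathbf{pt}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TW}{TW}
\DeclareMathOperator*{\colim}{colim}

\title{Logarithmic Compactifications of Shifted Symplectic and Quasi-Smooth Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janda and Li asked whether a shifted symplectic derived stack can be compactified so that its form becomes shifted log symplectic. We show that the answer depends on a sign. If the form is to have poles along the boundary, as in their definition, there are counterexamples in every negative shift, detected by Rozansky--Witten classes. If it vanishes there instead, then every separated negatively shifted symplectic derived Deligne--Mumford stack has a log symplectic compactification. The same construction shows that proper exact symplectic families of shift at most $-2$ have good reduction after rescaling the form. Along the way, we prove that every separated quasi-smooth derived Deligne--Mumford stack has a quasi-smooth log compactification, and we deduce a decomposition formula for the localized virtual cycle of any $(-1)$-shifted function with proper degeneracy locus.
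\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The virtual structures of enumerative geometry come from two conditions on a derived moduli stack $U$. If $U$ is \emph{quasi-smooth}, it carries a virtual cycle \cite{BF97}. If $U$ is \emph{shifted symplectic} \cite{PTVV13}, with shift $-1$ or $-2$, it is the input for Donaldson--Thomas theory in dimension three or four. Many such stacks are not proper, and one would like to compactify them without losing these conditions.

The classical truncation can be compactified \cite{Nag62, CLO12, Ryd11}, and a derived structure can be extended over the boundary by a pushout \cite{GR17}. This gives no control on the cotangent complex at the boundary. Compactifications with such control have been built from the geometry of particular moduli problems. The log GLSM of Chen--Janda--Ruan \cite{CJR21} compactifies stable maps with $p$-fields by logarithmic R-maps. Janda--Li \cite{JL26} compactify derived vector bundles by projective completion.

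Janda--Li also provide a general language for this problem. A Deligne--Faltings log structure of rank $m$ on a derived stack $X$ is a morphism $X \to \cA^m$, where $\cA = [\bA^1/\bG_m]$. A shifted log symplectic form in their sense is a relative symplectic form over $\cA$ with values in the universal line bundle $\cL$. At the end of \cite[Section~2.3]{JL26}, they ask whether every shifted symplectic derived stack has a compactification carrying such a form. We answer this question, and we prove a general existence theorem. No quasi-projectivity, global chart or moduli interpretation is assumed.

\subsection{Shifted Logarithmic Symplectic Compactifications}

All Deligne--Mumford stacks in this paper are separated and quasi-compact. For $k = (k_1, \dots, k_m) \in \bZ^m$, write $\cL^k = \cL^{k_1} \boxtimes \dots \boxtimes \cL^{k_m}$ on $\cA^m$.

\begin{definition}
Let $(U, \omega)$ be a $(-n)$-shifted symplectic derived Deligne--Mumford stack. A \emph{log symplectic compactification of rank $m$ and weight $k$} consists of a proper derived Deligne--Mumford stack $X$, a morphism $X \to \cA^m$, and a relative $(-n)$-shifted symplectic form with values in $\cL^k$, whose fiber over the open point of $\cA^m$ is $(U, \omega)$.
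\end{definition}

The notion of \cite{JL26} has rank $1$ and weight $1$. Positive weights mean that $\omega$ has poles along the boundary as a logarithmic form, and negative weights mean that it has zeros. By analogy with contact boundaries in symplectic topology, we call the compactification \emph{convex} if all $k_i > 0$ and \emph{concave} if all $k_i < 0$. Our main result is the following.

\begin{theorem}[Concave Compactification Theorem, see Sections \ref{sec:shift2} and \ref{sec:shift1}]\label{thm:main}
For $n \ge 1$, every $(-n)$-shifted symplectic derived Deligne--Mumford stack has a concave log symplectic compactification. For $n \ge 2$, it can be taken of rank $1$ and of any prescribed weight $k < 0$.
\end{theorem}

Neither the sign of the weight nor the condition $n \ge 1$ can be dropped. In particular, the question of Janda--Li as posed has a negative answer in every shift $-n \le 0$.

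\begin{theorem}[Failure of Convex Compactification, see Section \ref{sec:5}]\label{thm:no}
For every $n \ge 0$, there is a $(-n)$-shifted symplectic derived scheme, with smooth quasi-projective classical truncation, that has no log symplectic compactification of any rank with all $k_i \ge 0$. For $n = 0$, it can be chosen to have no concave compactification either.
\end{theorem}

Convex compactifications do exist for a class of global derived critical loci (Corollary \ref{cor:crit}). The proof of Theorem \ref{thm:main} also applies to degenerations, where it needs no hypothesis on monodromy and no base change.

\begin{theorem}[Good Reduction, see Section \ref{sec:shift2}]\label{thm:reduction}
Let $B$ be a smooth curve, $t$ a function on $B$ whose divisor is a single reduced point, and $B^\circ$ the complement of this point. Let $U \to B^\circ$ be a proper derived Deligne--Mumford stack with an exact relative $(-n)$-shifted symplectic form $\omega$, where $n \ge 2$. Then for all $N \gg 0$, the pair $(U, t^{-2N}\omega)$ extends to a proper derived Deligne--Mumford stack over $B$ with an exact relative $(-n)$-shifted symplectic form.
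\end{theorem}

For $n \ge 3$, exactness is automatic by \cite[Proposition~6.1.1]{Par24}.

\subsection{Quasi-Smooth Compactifications and Virtual Cycles}

Without the symplectic form, our construction gives a version of Nagata's theorem that preserves hidden smoothness.

\begin{theorem}[Quasi-Smooth Compactification Theorem, see Section \ref{sec:qs}]\label{thm:nagata}
Let $U$ be a derived Deligne--Mumford stack whose cotangent complex is perfect of Tor-amplitude in $[-a, 0]$. Then $U$ is the complement of a virtual Cartier divisor in a proper derived Deligne--Mumford stack with the same property. In particular, every quasi-smooth $U$ has a quasi-smooth log compactification.
\end{theorem}

For the zero locus of a section of a vector bundle on a smooth quasi-projective variety this is elementary. The content of the theorem is that no such presentation is needed.

The decomposition theorems of \cite[Theorem~6.5]{CJR21} and \cite[Theorem~0.2.2]{JL26} take as input a compactification on which a twisted cosection is surjective along the boundary. With the opposite sign of the twist, such an input always exists.

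\begin{theorem}[Decomposition of Localized Virtual Cycles, see Section \ref{sec:qs}]\label{thm:cosection}
Let $w$ be a $(-1)$-shifted function on a quasi-smooth derived Deligne--Mumford stack $U$, and assume that its cosection $\sigma$ has proper degeneracy locus $K$. Then $U$ has a quasi-smooth log compactification $(X, \D)$ on which $w$ extends to $\widetilde{w} \in H^{-1}(X, \cO_X(-\D))$, such that the log cosection of $\widetilde{w}$ is surjective along $\D$. The derived zero locus $\D^\red$ of $\widetilde{w}|_\D$ is quasi-smooth, and
$$
\iota_*[U_\cl]^\vir_\sigma = [X_\cl]^\vir + i_*[\D_\cl]^\red .
$$
Here $[U_\cl]^\vir_\sigma$ is the cycle of Kiem--Li \cite{KL13}, $[\D_\cl]^\red$ is the virtual cycle of $\D^\red$, and $\iota$ and $i$ are the inclusions of $K$ and $\D_\cl$ in $X_\cl$.
\end{theorem}

\subsection{Models over Smooth Artin Stacks}

The proofs share one construction. We first extend the cotangent complex of $U$, with its form, to a perfect complex $P$ on some compactification $V$. This complex has no relation to the cotangent complex of $V$ at the boundary. We then change the \emph{base}. By iterated deformation to the normal bundle, and a correction of $V$ in very negative degrees, we factor $V \to \cA$ through an Artin stack $S$ such that $\bL_{V/S}$ is a twist of $P$. The stack $S$ contains the open point of $\cA$, and we resolve the singularities of the closure of this point. The result is a compactification of $U$ that is symplectic relative to a smooth Artin stack $Y$ with a dense open point. Finally, we push forward along $Y \to \cA^m$.

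We use the algebraicity of derived Weil restrictions, due to Hekking--Khan--Rydh \cite{HKR25}, and Park's locked forms and symplectic pushforwards \cite{Par24}. Park also showed that a locked symplectic form extends over the deformation to the normal bundle; see Calaque--Safronov \cite{CS24} for the Lagrangian case. The correction in very negative degrees follows the obstruction calculus of Sch\"urg \cite{Sch13}. For smooth $U$, the stack $Y$ plays the role of the leaf space of a rescaled tangent bundle, as in scattering symplectic geometry \cite{Lan21}.

Our compactifications are not canonical, and we do not claim that they are modular. The boundary is a virtual divisor, so $U$ need not be dense. We also leave open whether rank $1$ suffices in Theorem \ref{thm:main} when $n = 1$.

\subsection{Plan of the Paper}

In Section \ref{sec:1}, we recall Weil restrictions, locked forms and symplectic pushforwards. In Section \ref{sec:2}, we extend the cotangent complex. In Section \ref{sec:3}, we construct models over smooth Artin stacks. In Section \ref{sec:4}, we prove the four existence theorems. In Section \ref{sec:5}, which is independent of the others, we prove Theorem \ref{thm:no}.

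\subsection*{Conventions and Notations}

We work over $\bC$, and Chow groups have rational coefficients. Derived Artin stacks may be higher stacks. They are assumed locally \emph{almost} of finite presentation, so their cotangent complexes are almost perfect; a symplectic stack has a perfect cotangent complex by definition. Separatedness and properness are tested on classical truncations. Under our conventions, a derived Deligne--Mumford stack has finite cohomological dimension.

Tor-amplitude is cohomological. A complex is \emph{$r$-connective} if its cohomology sheaves lie in degrees $\le -r$, and $\pi_r$ denotes the cohomology sheaf in degree $-r$. Fibered products and pullbacks are derived. For an almost perfect complex $E$, the linear Artin stack $\V(E)$ classifies morphisms $E \to \cO$. A subscript ``red'' denotes the underlying reduced classical stack.

\section{Preliminaries}\label{sec:1}

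This section fixes the setup and states the results of \cite{HKR25, Par24} in the form in which we use them.

\subsection{Basic Setup}

The pair $(B, D)$ is either $(\cA, B\bG_m)$ or a smooth curve with a point. The first case serves for compactifications and the second for degenerations. Let $t$ be the canonical section of $\cO(D)$, and let $B^\circ = B \setminus D$. For a stack $S$ over $B$, put $S^\circ = S \times_B B^\circ$ and $S_e = S \times_B eD$. We write $E(cD)$ for the twist of a complex by the pullback of $\cO(cD)$.

If $V$ is a derived Deligne--Mumford stack over $B$, then
\begin{equation}\label{eq:poles}
\colim_c \Hom_V(E, E'(cD)) = \Hom_{V^\circ}(E, E')
\end{equation}
whenever $E$ is perfect, or $E$ is almost perfect and $E'$ is bounded.

\subsection{Derived Weil Restrictions}

Let $S$ be a derived Artin stack over $B$, and let $i$ denote $S_e \to S$ and its base changes. For a derived Artin stack $Z$ over $S_e$, the Weil restriction $i_*Z \to S$ is again a derived Artin stack \cite{HKR25}. It is an equivalence over $B^\circ$. A lift of $V \to S$ to $i_*Z$ is the same as a lift of $V_e \to S_e$ to $Z$. Applying this to trivial square-zero extensions gives
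\begin{equation}\label{eq:weil}
\bL_{i_*Z/S}|_V \simeq i_\sharp\big(\bL_{Z/S_e}|_{V_e}\big), \qquad i_\sharp G = i_*G(eD)[-1].
\end{equation}
Here $i_\sharp$ is left adjoint to $i^*$, and the map from \eqref{eq:weil} to $\bL_{V/S}$ is adjoint to $\bL_{Z/S_e}|_{V_e} \to \bL_{V_e/S_e}$. The counit $i_\sharp i^*E \to E$ is the fiber of $t^e: E \to E(eD)$.

Taking $Z = V_e$, we get a factorization $V \to R_e(V/S) := i_*V_e \to S$ with
\begin{equation}\label{eq:normal}
\bL_{V/R_e(V/S)} \simeq \bL_{V/S}(eD), \qquad R_e(V/S)_e \simeq \V\big(i^*\bL_{V/S}(eD)[-1]\big).
\end{equation}
In the second formula, $V_e$ is the zero section. Let $\cD = R_1(V \times \cA/S \times \cA)$, formed with respect to the divisor of the new factor $\cA$. This is the deformation to the normal bundle modulo $\bG_m$. Its pullback along the map $S \to S \times \cA$ classifying $eD$ is $R_e(V/S)$.

\subsection{Exact Forms and Locked Forms}

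Let $V \to S$ have a perfect cotangent complex, with $V$ Deligne--Mumford, and let $\cM$ be a line bundle on $S$. Let $E^p = E^p(V/S; \cM)$ be the global sections of the relative de Rham complex, twisted by $\cM$, modulo the $p$-th step of the Hodge filtration. Put
$$
F^p = \fib\big(\Gamma(S, \cM) \to E^p\big), \qquad G^p = \Gamma(V, \wedge^p \bL_{V/S} \otimes \cM)[-p].
$$
These complexes are functorial in commutative squares. By \cite[Theorem~2.7]{CS24}, there are fiber sequences $G^p \to E^{p+1} \to E^p$ and $F^{p+1} \to F^p \to G^p$.

An \emph{exact} $p$-form of degree $q$ is a class in $H^{p+q-1}(E^p)$. We call its image in $H^{p+q-1}(V, \cM)$ its \emph{potential}. A \emph{locked} $p$-form of degree $q$ is a class in $H^{p+q}(F^p)$; see \cite[Section~1]{Par24}. We call its image in $H^{p+q}(S, \cM)$ its \emph{period}. An exact form gives a locked form, and a locked form gives a closed form. A locked form comes from an exact form if and only if its period vanishes. Over $S = \pt$, every closed $2$-form of negative degree comes from an exact form; see \cite{Par24}, and \cite{KPS24} for degree $-1$.

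\begin{lemma}[{\cite[Section~1.2]{Par24}}]\label{lem:rees}
For $0 \le j \le p$, restriction to the open point of $\cA$ is an equivalence
$$
F^p(V \times \cA/\cD; \cM \otimes \cL^{-j}) \longrightarrow F^p(V/S; \cM).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:normal}, $G^l(V \times \cA/\cD; \cM \otimes \cL^{-j}) = G^l(V/S; \cM) \otimes \Gamma(\cA, \cL^{l-j})$. The last factor is $\bC$ for $l \ge j$ and zero for $l < j$. So it suffices to treat $p = j$, where the source is $\Gamma(\cD, \cM \otimes \cL^{-j})$. The statement is then Park's identification of locked forms with functions on $\cD$.

We recall the reason. By descent on $S$ and $V$, and along the \v{C}ech nerve of an affine space over $S$ containing $V$, one reduces to a closed embedding of affines. Then $\cD$ is given by the extended Rees algebra. It is $\cO_S$ in weight zero, and its associated graded is $\Sym(\bL_{V/S}[-1])$. Hence the map is an equivalence for $j = 0$ and on all successive quotients.
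\end{proof}

Inverting this equivalence and pulling back to $R_e = R_e(V/S)$ gives maps
\begin{equation}\label{eq:rho}
\rho_j: F^p(V/S; \cM) \longrightarrow F^p(V/R_e; \cM(-jeD)), \qquad 0 \le j \le p.
\end{equation}
They are natural in $\cM$, commute with $F^{p+1} \to F^p$, and are the identity over $B^\circ$. On $F^{p+1}$ we have $\rho_p = t^e\rho_{p+1}$. On $G^p$, the map $\rho_p$ induces the identification given by \eqref{eq:normal}.

\subsection{Symplectic Pushforwards}

Let $Z \to Y \to B'$ be morphisms with perfect cotangent complexes, and let $\cM$ be a line bundle on $B'$. There is a fiber sequence
$$
E^2(Z/B'; \cM) \longrightarrow E^2(Z/Y; \cM) \longrightarrow \Gamma(Z, \bL_{Y/B'} \otimes \cM).
$$
An exact $2$-form $\lambda$ of degree $-n$ on $Z/Y$ thus has a \emph{moment map} $\mu \in H^0(Z, \bL_{Y/B'} \otimes \cM[1-n])$. On the derived zero locus $Z(\mu)$, the null-homotopy of $\mu$ lifts $\lambda$ to an exact form relative to $B'$, with the same potential. Nothing changes over an open set on which $Y \to B'$ is an equivalence.

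\begin{proposition}[{\cite[Theorem~A and Section~2]{Par24}}]\label{prop:push}
The form on $Z(\mu)/B'$ is symplectic over the open set of $Z$ where $\lambda$ is symplectic. If $\bL_{Y/B'}$ has Tor-amplitude $\ge 1-n$, then $Z(\mu) \to Z$ is a closed embedding.
\end{proposition}

\begin{proof}
The first assertion is smooth-local on $B'$. So we may trivialize $\cM$, and then it is Park's theorem. In the second, $\mu$ is a section of a complex with connective dual. Its total space is affine over $Z$, so the zero section is closed.
\end{proof}

\section{Extending the Cotangent Complex}\label{sec:2}

In this section, we extend the cotangent complex over a boundary as an abstract perfect complex, together with its form.

Let $W$ be a reduced classical Deligne--Mumford stack over $B$ in which $W^\circ$ is dense. A \emph{modification} of $W$ is a proper morphism from another such stack that is an isomorphism over $B^\circ$. Examples are blow-ups along ideals cosupported over $D$, and root stacks of Cartier divisors supported over $D$. Torsion always means $t$-power torsion.

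\subsection{Perfect Complexes}

Let $E$ be an almost perfect complex on $W$. Locally, it is represented by a bounded above complex $(A^\bullet, d)$ of finite free modules. Put $Q^j = A^j/dA^{j-1}$. We call $E$ \emph{regular in degree $j$} if $Q^j/\tors$ is locally free. Locally, $Q^j$ is well defined up to free summands, so this is a property of $E$. It is preserved by modifications.

\begin{lemma}\label{lem:regular}
If $E|_{W^\circ}$ has Tor-amplitude $\ge j$, then $E$ becomes regular in degree $j$ after a representable modification.
\end{lemma}

\begin{proof}
The sheaf $Q^j$ is locally free on $W^\circ$. Locally on $W$, take the closure of $W^\circ$ in the union of the Grassmannians of locally free quotients of $Q^j$. It is terminal among the $W$-schemes on which $t$ is a non-zero-divisor and $E$ is regular in degree $j$. So these local modifications glue.
\end{proof}

\begin{corollary}\label{cor:perfect}
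A perfect complex on $W^\circ$ of Tor-amplitude in $[-a, 0]$ extends, after a representable modification, to a perfect complex of Tor-amplitude in $[-a, 0]$.
\end{corollary}

\begin{proof}
Extend it to a connective bounded coherent complex $E$, and make $E$ regular in degree $-a$. The cofiber of $\tors(\pi_aE)[a] \to \tau^{\ge -a}E$ is locally $[Q^{-a}/\tors \to A^{-a+1} \to \dots \to A^0]$.
\end{proof}

\subsection{Non-Degenerate Forms}

We use algebraic surgery; see \cite[Section~3]{Ran80} and \cite[Section~2.4]{CDH23}. Its obstruction disappears after taking square roots.

\begin{proposition}\label{prop:surgery}
Let $P^\circ$ be a perfect complex on $W^\circ$ of Tor-amplitude in $[-n, 0]$, and let $\beta^\circ \in H^{-n}(W^\circ, \wedge^2P^\circ)$ be non-degenerate. After a modification, $(P^\circ, \beta^\circ)$ extends to a pair $(P, \beta)$ on $W$ with the same properties.
\end{proposition}

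\begin{proof}
Extend $P^\circ$ to $P$ by Corollary \ref{cor:perfect}. After replacing $P$ by $P(cD)$, the form extends by \eqref{eq:poles}. Put $T = P^\vee$ and $E^* = E^\vee[-n]$, and let $C = \cofib(T \to T^*)$. By the algebraic Thom isomorphism, $C$ has a non-degenerate form $C \simeq C^*[1]$, for which $T^* \to C$ is a Lagrangian.

It suffices to find a second Lagrangian $\Lambda \to C$ that vanishes on $W^\circ$ and has Tor-amplitude $\le n$. Indeed, $T' = \Lambda \times_C T^*$ then has a non-degenerate form, which agrees with that of $T$ on $W^\circ$. The sequence $T \to T' \to \Lambda$ shows that $T'$ has Tor-amplitude $\le n$, hence in $[0, n]$ by self-duality. Its dual is the required extension.

Since $C$ vanishes on $W^\circ$, we can make it regular in all degrees. In a local resolution, $Q^j/\tors = A^j/\ker d$, so the kernels of $d$ are subbundles. Hence $C$ is locally a direct sum of shifts of injective maps between bundles of equal rank. So its cohomology sheaves $H^j$ are torsion of projective dimension $\le 1$, and $C$ is locally the sum of the $H^j[-j]$. This persists under modifications. Writing $H^\dagger = \mathcal{E}xt^1(H, \cO)$, the form gives $H^{n-j} \cong (H^j)^\dagger$.

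If $n$ is odd, put $\Lambda = \tau^{<n/2}C$.

If $n$ is even, put $H = H^{n/2}$. After blowing up the Fitting ideals of $H$, a local presentation matrix has a Smith normal form. So locally $H \cong \bigoplus \cO/(f_i)$ with $f_1 \mid f_2 \mid \cdots$. The successive ratios of $1, f_1, f_2, \dots$ are determined by the Fitting ideals, so they define global Cartier divisors. After taking square roots of these, we have locally
$$
H \cong \bigoplus \cO/(g_i^2), \qquad g_1 \mid g_2 \mid \cdots .
$$
The submodule $H' = \bigoplus (g_i)/(g_i^2)$ is preserved by every endomorphism of $H$. Indeed, for $j \le i$ we have $g_i \in (g_j)$, while for $j > i$ a map $\cO/(g_i^2) \to \cO/(g_j^2)$ sends $g_i$ into $(g_j^2/g_i) \subset (g_j)$. So $H'$ is a global subsheaf, and it is natural under isomorphisms. The local description gives $(H^\dagger)' = (H/H')^\dagger$. Hence the form $H \cong H^\dagger$ identifies $H'$ with $(H/H')^\dagger$. Put
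$$
\Lambda = \fib\big(\tau^{\le n/2}C \to (H/H')[-n/2]\big).
$$

In both cases $\Lambda$ is perfect, with cohomology in degrees $\le n/2$, and $\Lambda^*[1]$ has cohomology in degrees $\ge n/2$. So the space of forms on $\Lambda$ is discrete, and a form is determined by its effect in degree $n/2$. Thus the form of $C$ vanishes on $\Lambda$. The sequence $\Lambda \to C \to \Lambda^*[1]$ is short exact on each cohomology sheaf, so $\Lambda$ is a Lagrangian.
\end{proof}

\subsection{Derived Thickenings}

\begin{lemma}\label{lem:thicken}
Let $U$ be a derived Deligne--Mumford stack over $B^\circ$ with $U_\red = W^\circ$. Suppose given, on each of $U$ and $W$, a connective perfect complex $P$ and a class $\beta \in H^q(\wedge^pP)$, and suppose that the two pairs are isomorphic on $U_\red$. Then there is a derived Deligne--Mumford stack $V$ over $B$, with $V_\red = W$ and $V^\circ = U$, and a pair $(P, \beta)$ on $V$ extending both.
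\end{lemma}

\begin{proof}
Such pairs, with a fixed bound on the Tor-amplitude, are classified by a linear stack over a moduli stack of perfect complexes \cite{TV07}. Let $\cF$ be its product with $B$. We have maps from $U$ and $W$ to the Artin stack $\cF$ that agree on $U_\red$.

The powers of the nilradical, followed by the Postnikov tower, present $U$ as the colimit of square-zero extensions $U_\red = U^{(0)} \to U^{(1)} \to \cdots$. These are classified by maps $\bL_{U^{(r)}/\cF} \to M_r[j_r+1]$, with $M_r$ coherent and $j_r \to \infty$. Start with $V^{(0)} = W$. Given $V^{(r)} \to \cF$ extending $U^{(r)} \to \cF$, extend $M_r$ to a coherent sheaf on $V^{(r)}$. By \eqref{eq:poles}, after twisting this sheaf the classifying map extends to $\bL_{V^{(r)}/\cF}$. This defines $V^{(r+1)} \to \cF$. The structure sheaves stabilize in each degree. Let $\cO_V$ be their limit. Then $V$ maps to $\cF$, because Artin stacks are nilcomplete.
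\end{proof}

\section{Models over Smooth Artin Stacks}\label{sec:3}

In this section, we realize a twist of the complex $P$ as a relative cotangent complex, and its form as a locked form. All stacks are over $B$.

\subsection{Modifying the Base}

\begin{lemma}\label{lem:modify}
Let $V \to S$ be a morphism from a derived Deligne--Mumford stack to a derived Artin stack. Let $i: V_1 \to V$ be the inclusion, $G$ an almost perfect complex on $V_1$, and $\gamma: \bL_{V/S} \to i_*G$ a morphism. Then there is a factorization $V \to S' \to S$ through a derived Artin stack, with $S'^\circ = S^\circ$, and an equivalence
$$
\bL_{V/S'} \simeq \fib(\gamma)(2D)
$$
that is the identity over $B^\circ$.
\end{lemma}

\begin{proof}
Write $L = \bL_{V/S}$, $R = R_1(V/S)$ and $M = \fib(i^*L \to G)$. By \eqref{eq:normal}, $\gamma$ defines a linear map
$$
Z := \V\big(G(D)[-1]\big) \longrightarrow \V\big(i^*L(D)[-1]\big) = R \times_B D .
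$$
Let $S' \to R$ be the Weil restriction of $Z$. The zero section $V_1 \to Z$ lifts $V \to R$ to $S'$. The relative cotangent complex of the linear map, restricted to $V_1$, is $M(D)$. By \eqref{eq:weil}, $\bL_{V/S'}$ is therefore the cofiber of the composite
$$
i_\sharp M(D) \longrightarrow i_\sharp i^*L(D) \longrightarrow L(D) = \bL_{V/R}.
$$
The cofibers of the two arrows are $i_*G(2D)[-1]$ and $L(2D)$. The connecting map between them is $L(2D) \to i_*i^*L(2D) \to i_*G(2D)$, which is $\gamma(2D)$.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $P$ be a perfect complex on $V$ extending $\bL_{V^\circ/B^\circ}$. For every $j$, there are a factorization $V \to S \to B$ with $S^\circ = B^\circ$, an integer $N$, and a morphism $\alpha: P(ND) \to \bL_{V/S}$ that is the identity over $B^\circ$ and has $j$-connective cofiber.
\end{corollary}

\begin{proof}
Start with $S = B$ and a morphism $\alpha$ given by \eqref{eq:poles}. Its cofiber $C$ is almost perfect and vanishes over $B^\circ$. Let $r$ be minimal with $M = \pi_rC \ne 0$. This coherent sheaf is killed by a power of $t$. Apply Lemma \ref{lem:modify} to
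$$
\gamma: \bL_{V/S} \longrightarrow C \longrightarrow (M/tM)[r].
$$
The map $\alpha$ factors through $\fib(\gamma)$. Up to a twist, the new cofiber has $\pi_r = tM$, and its other homotopy sheaves are those of $C$. After finitely many steps $\pi_r$ vanishes, and we pass to the next $r$.
\end{proof}

\subsection{Correcting the Derived Structure}

The remaining error lies in very negative degrees. There the obstructions of \cite{Sch13} vanish for reasons of cohomological dimension. We include the argument in the form we need.

\begin{lemma}\label{lem:correct}
Let $V$ have cohomological dimension $d$, and let $P$ be perfect of Tor-amplitude in $[-a, 0]$. Let $\alpha: P \to \bL_{V/S}$ be an equivalence over $B^\circ$ with $j$-connective cofiber, where $j \ge a+d+4$. Then $V \to S$ factors through a closed embedding $V \to V'$ of derived Deligne--Mumford stacks, with $(j-1)$-connective ideal and $V'^\circ = V^\circ$, such that $\alpha$ lifts to an equivalence $P \simeq \bL_{V'/S}|_V$. In particular, $\bL_{V'/S}$ is perfect.
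\end{lemma}

\begin{proof}
Note that $\Hom(P, E) = 0$ if $E$ is $(a+d+1)$-connective. We construct square-zero extensions $V = V^{(j)} \to V^{(j+1)} \to \cdots$ over $S$, and compatible maps $\alpha_r: P \to \bL_{V^{(r)}/S}|_V$, whose cofibers $C_r$ are $r$-connective and vanish over $B^\circ$.

Given $V^{(r)}$, put $M = \pi_rC_r$. The map $\bL_{V^{(r)}/S}|_V \to C_r \to M[r]$ defines a square-zero extension $V^{(r)} \to V^{(r+1)}$ over $S$ with ideal $M[r-1]$. Put $K = \bL_{V^{(r)}/V^{(r+1)}}|_V$. By the connectivity estimate \cite[Theorem~7.4.3.12]{Lur17}, we have $\tau^{\ge -r-1}K = M[r]$, and the map defining the extension is the composite
$$
\bL_{V^{(r)}/S}|_V \longrightarrow K \longrightarrow M[r].
$$
As $\Hom(P, K) = 0$, the map $\alpha_r$ lifts to some $\alpha_{r+1}$. We obtain a fiber sequence $C_{r+1} \to C_r \to K$. The composite $C_r \to K \to M[r]$ is the truncation map of $C_r$, because the two agree on $\bL_{V^{(r)}/S}|_V$ and $\Hom(P[1], M[r]) = 0$. Thus $\pi_rC_r \to \pi_rK$ is an isomorphism, and $\pi_{r+1}K = 0$. So $C_{r+1}$ is $(r+1)$-connective.

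The structure sheaves stabilize in each degree, and hence so do the cotangent complexes. Their limit defines $V' \to S$.
\end{proof}

\subsection{Extending Locked Forms}

\begin{proposition}\label{prop:lock}
Suppose that $S^\circ = B^\circ$ and that $\bL_{V/S}$ is perfect. Let $\beta \in H^q(V, \wedge^p\bL_{V/S} \otimes \cM)$, and let $\lambda$ be an exact form on $V^\circ/B^\circ$ with underlying form $\beta|_{V^\circ}$. Then for all $e \gg 0$, there is a locked form on $V/R_e(V/S)$, with values in $\cM(-peD)$ and underlying form $\beta$, that restricts over $B^\circ$ to the locked form of $\lambda$.
\end{proposition}

\begin{proof}
Write $F^p[1/t] = \colim_c F^p(V/S; \cM(cD))$, and similarly for $E^p$ and $G^p$. The complex $E^p$ is a finite extension of the $G^l$. So by \eqref{eq:poles}, $E^p[1/t]$ and $G^p[1/t]$ are the corresponding complexes of $V^\circ/B^\circ$. In particular, $\lambda$ defines a class in $F^p[1/t]$. Together with $\beta$, it lifts to a class $z$ in the middle term of the fiber sequence
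$$
F^p \longrightarrow F^p[1/t] \times_{G^p[1/t]} G^p \longrightarrow \cofib\big(F^{p+1} \to F^{p+1}[1/t]\big).
$$
The image $o$ of $z$ in the last term is killed by $t^e$ for all $e \gg 0$.

The map $\rho_p$ of \eqref{eq:rho} sends this sequence to the corresponding sequence for $V/R_e(V/S)$ and $\cM(-peD)$. On the last term,
$$
\rho_p(o) = t^e\rho_{p+1}(o) = \rho_{p+1}(t^eo) = 0 .
$$
Hence $\rho_p(z)$ lifts to a locked form. It has the required properties, since $\rho_p$ is the identity over $B^\circ$ and on $G^p$.
\end{proof}

\subsection{The Model Theorem}

\begin{theorem}[Models over Smooth Artin Stacks]\label{thm:model}
Let $U$ be a derived Deligne--Mumford stack over $B^\circ$ with perfect cotangent complex, and let $\lambda$ be an exact $p$-form of degree $q$ on $U/B^\circ$. Let $W$ be as in Section \ref{sec:2}, with $W^\circ = U_\red$. Let $P$ be a connective perfect complex on $W$, and let $\beta \in H^q(W, \wedge^pP)$. Assume that on $U_\red$ they agree with $\bL_{U/B^\circ}$ and the underlying form of $\lambda$. Then for all $N \gg 0$, there exist:

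$(1)$ a smooth quasi-compact Artin stack $Y$ over $B$, in which $Y^\circ = B^\circ$ is the complement of a simple normal crossings divisor;

$(2)$ a derived Deligne--Mumford stack $Z$ over $Y$ with $Z^\circ = U$, and a proper representable morphism $Z_\red \to W$;

$(3)$ an equivalence $\bL_{Z/Y}|_{Z_\red} \simeq P(ND)|_{Z_\red}$, so that $\bL_{Z/Y}$ is perfect with the Tor-amplitude of $P$;

$(4)$ a locked $p$-form on $Z/Y$ with values in $\cO(-pND)$ that extends the locked form of $\lambda$, and whose underlying form on $Z_\red$ is the pullback of $\beta$.

\noindent If $p+q \le 0$, then the form in $(4)$ comes from an exact form extending $\lambda$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:thicken} gives $V$, with a pair $(P, \beta)$. Let $d$ be its cohomological dimension. Apply Corollary \ref{cor:approx} and Lemma \ref{lem:correct}, with $j$ large. We obtain $V \to V' \to S$ with $\bL_{V'/S}|_V \simeq P(N_0D)$. The obstruction to lifting $\beta$ to $V'$ lies in
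$$
H^{q+1}\big(V', (\wedge^p\bL_{V'/S})(-pN_0D) \otimes I\big),
$$
where the ideal $I$ is $(j-1)$-connective. This group vanishes for $j > d-q$. The lift is unchanged on $U$, since $V'^\circ = V^\circ$. By Proposition \ref{prop:lock}, after replacing $S$ by $R_e(V'/S)$, it underlies a locked form extending that of $\lambda$. Put $N = N_0+e$.

Replace $S$ by a quasi-compact open substack containing $B^\circ$ and the image of $V'$. Take the reduced closure of $B^\circ$ in $S$. Resolve its singularities, and principalize the ideal of $D$. Both operations commute with smooth morphisms \cite[Theorems~3.35 and~3.36]{Kol07}, so they apply to Artin stacks by descent, and they do not change $B^\circ$. We obtain $Y$ as in $(1)$, with $Y \to S$ proper and representable. Then $Z = V' \times_S Y$ satisfies $(2)$, $(3)$ and $(4)$ by base change.

The period of the locked form lies in $H^{p+q}(Y, \cO(-pND))$, and it vanishes on $B^\circ$. Since $Y$ is smooth and $B^\circ$ is dense, it is zero if $p+q \le 0$. The resulting exact form restricts to $\lambda$, because $H^{p+q-1}(B^\circ, \cO) = 0$.
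\end{proof}

\section{Logarithmic Compactifications}\label{sec:4}

In this section, we prove Theorems \ref{thm:main}, \ref{thm:reduction}, \ref{thm:nagata} and \ref{thm:cosection}.

Except in the proof of Theorem \ref{thm:reduction}, we take $B = \cA$. By \cite{Ryd11}, $U_\red$ is a dense open substack of a reduced proper Deligne--Mumford stack $W$; for schemes and algebraic spaces, this is \cite{Nag62, CLO12}. After a blow-up, its complement is a Cartier divisor, which defines $W \to \cA$. For any modification of $W$, the stack $Z$ of Theorem \ref{thm:model} is then proper.

\subsection{Quasi-Smooth Stacks and Cosections}\label{sec:qs}

\begin{proof}[Proof of Theorem \ref{thm:nagata}]
Extend $\bL_U|_{U_\red}$ by Corollary \ref{cor:perfect}, and apply Theorem \ref{thm:model} with $\lambda = 0$ and $\beta = 0$. Since $Y$ is smooth, $\bL_Y$ has Tor-amplitude $\ge 0$. Hence $\bL_Z$ is perfect of Tor-amplitude $\ge -a$. It is connective, because $Z$ is Deligne--Mumford. So $Z \to \cA$ is the required compactification.
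\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cosection}]
Extend $\bL_U|_{U_\red}$ to $P$ of Tor-amplitude in $[-1, 0]$. After a twist, $dw$ extends to $\beta \in H^{-1}(W, P)$. The image of the induced map $h^1(P^\vee) \to \cO_W$ is an ideal. Since $K$ is proper, the cosupport of this ideal is the disjoint union of $K$ and a closed subset of the boundary. Blow up the part of the ideal on the boundary, and twist $P$ by the negative of the exceptional divisor. Then $h^1(P^\vee) \to \cO_W$ is surjective away from $K$.

The function $w$ is an exact $1$-form of degree $-1$, so Theorem \ref{thm:model} applies with $p+q = 0$. Put $X = Z$, with the log structure $X \to Y \to \cA$ given by $\D = ND$. As above, $X$ is quasi-smooth. We obtain $\widetilde{w} \in H^{-1}(X, \cO(-\D))$ extending $w$. Its log cosection $\sigma^{\log}$ is the second map in
$$
h^1(\bT_{X/Y}|_{X_\cl}) \longrightarrow h^1(\bT_{X/\cA}|_{X_\cl}) \longrightarrow \cO_{X_\cl}(-\D).
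$$
On $X_\red$, the composite is given by $\beta$. So $\sigma^{\log}$ is surjective on $X \setminus K$.

The rest follows the proof of \cite[Theorem~0.2.2]{JL26}, with the opposite sign. By surjectivity, the derived zero locus $X^\tred$ of $\widetilde{w}$ on $X \setminus K$ is quasi-smooth, with the same classical truncation as $X \setminus K$. So $\D^\red = \D \times_X X^\tred$ is quasi-smooth, and $[\D_\cl]^\red = i^![X^\tred]^\vir$.

Let $s$ be the canonical section of $\cO(\D)$. The $(-1)$-shifted function $s\widetilde{w}$ has degeneracy locus $K \sqcup \D$. By \cite{KL13}, $[X_\cl]^\vir$ is the pushforward of a localized cycle, whose component on $K$ is $[U_\cl]^\vir_\sigma$. We may compute the component on $\D$ relative to $\cA$ by \cite[Section~1.3]{JL26}. Near $\D$, the relative cosection is the surjection $\sigma^{\log}$ followed by $s: \cO(-\D) \to \cO$. The intrinsic normal cone lies in the kernel of $\sigma^{\log}$, which is the obstruction bundle stack of $X^\tred$. By the definition of the localized Gysin map in \cite{KL13}, the component on $\D$ is $-i^![X^\tred]^\vir$. Thus $[X_\cl]^\vir = \iota_*[U_\cl]^\vir_\sigma - i_*[\D_\cl]^\red$.
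\end{proof}

\begin{corollary}[Convex Compactifications of Critical Loci]\label{cor:crit}
Let $n \ge 2$, and let $w$ be a $(1-n)$-shifted function on a derived Deligne--Mumford stack whose cotangent complex is perfect of Tor-amplitude in $[1-n, 0]$. Then the derived critical locus of $w$ has a log symplectic compactification of rank $1$ and weight $1$.
\end{corollary}

\begin{proof}
Compactify the stack to $X$ by Theorem \ref{thm:nagata}. After replacing the boundary $\D$ by a multiple, $w$ extends to a section of $\cO(\D)[1-n]$. Its log critical locus is log symplectic by \cite[Theorem~0.1.1]{JL26}. It is the zero locus of a section of $\bL_{X/\cA}(\D)[1-n]$, which has Tor-amplitude $\ge 0$ because $n \ge 2$. So it is closed in $X$, hence proper.
\end{proof}

\subsection{Shifts at Most $-2$}\label{sec:shift2}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n \ge 2$]
The complex $\bL_U$ is connective and self-dual up to the shift, so it has Tor-amplitude in $[-n, 0]$. Choose an exact form $\lambda$ inducing $\omega$. Apply Proposition \ref{prop:surgery} and Theorem \ref{thm:model}, with $N$ divisible by $k$. Since $2-n \le 0$, we get an exact form on $Z/Y$ with values in $\cO(-2ND)$. It is symplectic, because non-degeneracy can be checked on $Z_\red$.

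Let $Y \to \cA$ classify the divisor $(2N/|k|)D$, so that $\cO(-2ND)$ is the pullback of $\cL^k$. This is a morphism of smooth stacks, so its cotangent complex has Tor-amplitude $\ge -1 \ge 1-n$. By Proposition \ref{prop:push}, $X = Z(\mu)$ is symplectic over $\cA$ with weight $k$. It is closed in $Z$, hence proper. Its fiber over the open point is $(U, \omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Let $W$ be the closure of $U_\red$ in the product of a compactification of $U_\red$ with $B$. It is proper over $B$. Since $U \to B^\circ$ is proper, $W^\circ = U_\red$. Repeat the preceding proof, pushing forward along $Y \to B$. The resulting form has values in $\cO(-2ND) = t^{2N}\cO_B$.
\end{proof}

\subsection{Shift $-1$}\label{sec:shift1}

Two things change when $n = 1$. First, the pushforward is only known to be closed in $Z$ when $Y \to B'$ is smooth, which is why we use log structures of higher rank. Second, the period lies in $H^1$ and need not vanish. We trivialize it at the cost of poles, and show that the poles lie on separate connected components of the pushforward.

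\begin{proof}[Proof of Theorem \ref{thm:main} for $n = 1$]
We may assume that $U$ is connected. As before, we obtain a locked symplectic form on $Z/Y$ with values in $\cM = \cO(-2ND)$, where $N > 0$.

\emph{Step 1: an exact form with poles.} The period $h \in H^1(Y, \cM)$ classifies an extension
$$
0 \longrightarrow \cM \longrightarrow \cE \longrightarrow \cO_Y \longrightarrow 0 .
$$
The locked form provides a null-homotopy of $h$ in $E^2(Z/Y; \cM)$, hence in $\Gamma(Z, \cM)$. This is a splitting $s: \cO_Z \to \cE|_Z$. A retraction $r: \cE \to \cM$ over the open point of $Y$ turns the locked form on $U$ into an exact form, with potential $rs$ up to sign. The differential of the potential is zero, so $rs$ is constant on $U_\red$. We choose $r$ so that this constant is zero.

The map $r$ extends to $\cE \to \cM(cD)$ for some $c$. Principalize its image by blow-ups in the boundary, keeping the boundary simple normal crossings, and base change $Z$. The image of $r$ is now a line bundle $\cM' = \cM(G)$, where $G$ is an effective divisor supported on the boundary. The map $r: \cE \to \cM'$ is a null-homotopy of the image of $h$ in $\cM'[1]$. We obtain an exact form $\lambda'$ on $Z/Y$ with values in $\cM'$, which is symplectic away from $G$. Its potential is $f = \pm rs \in H^0(Z, \cM')$.

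By the choice of $r$, the section $f$ vanishes at every point of $U$. At a point of $G$, the map $r$ is surjective and is zero on $\cM$. So $f$ vanishes at no point of $Z$ over $G$.

\emph{Step 2: the pushforward.} Let $D_1, \dots, D_m$ be the components of the boundary of $Y$. They define a smooth morphism $Y \to \cA^m$, and $\cM'$ is the pullback of some $\cL^k$. If $D_i$ is not a component of $G$, then $k_i < 0$. Let $\mu$ be the moment map of $\lambda'$. By Proposition \ref{prop:push}, $Z(\mu)$ is closed in $Z$. Let $X \subset Z(\mu)$ be the complement of the preimage of $G$. Then $X$ is symplectic over $\cA^m$, and its fiber over the open point is $(U, \omega)$. After dropping the factors of $\cA^m$ that correspond to components of $G$, all weights are negative.

\emph{Step 3: properness.} We claim that $f$ vanishes at every $\bC$-point $x$ of $X$. This is known for $x \in U$. Otherwise, $x$ lies over some $D_i$ with $k_i \ne 0$. Then $x: \pt \to \cA^m$ factors through the classifying stack of the $i$-th factor $\bG_m$. The exact form of $X/\cA^m$ pulls back to a class in $H^0$ of
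$$
E^2(\pt/B\bG_m; \cL^{k_i}) = \big[\bC \xrightarrow{\ \pm k_i\ } \bC\big],
$$
which is a non-zero weight space of the de Rham complex of $\bG_m$. This class is $f(x)$, so $f(x) = 0$.

By Step 1, $X$ is therefore the set of zeros of $f$ in $Z(\mu)$. It is thus closed as well as open in the proper stack $Z(\mu)$, and so it is proper.
\end{proof}

\section{Obstructions to Convex Compactifications}\label{sec:5}

In this section, we prove Theorem \ref{thm:no}. When the weights are non-negative, the inverse of the symplectic form is regular along the boundary. So all classes built from it and from the Atiyah class must extend. We use the shifted analogues of the Rozansky--Witten classes \cite{RW97, Kap99, Kon99} of the theta graph and of the tetrahedron.

\subsection{Shifted Rozansky--Witten Classes}

Let $X \to \cA^m$ be $(-n)$-shifted symplectic with values in $\cM = \cL^k$. Write $\bL$ and $\bT$ for its relative cotangent and tangent complexes. Let $a \in H^1(X, \bL \otimes \bL \otimes \bT)$ be the relative Atiyah class of $\bT$, and put $\tau_j = \tr(a^j) \in H^j(X, \bL^{\otimes j})$. Let $\pi \in H^n(X, \bT^{\otimes 2} \otimes \cM^{-1})$ be the inverse of the form. Raising both lower indices of $a$ with $\pi$ gives $\kappa \in H^{2n+1}(X, \bT^{\otimes 3} \otimes \cM^{-2})$. Define
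$$
\Theta(X) =
\begin{cases}
\langle \tau_2, \pi \rangle \in H^{n+2}(X, \cM^{-1}) & \text{if $n$ is even,} \\
\langle \tau_3, \kappa \rangle \in H^{2n+4}(X, \cM^{-2}) & \text{if $n$ is odd.}
\end{cases}
$$
This class is compatible with restriction to open substacks. Taking $m = 0$, we get $\Theta(U) \in H^*(U, \cO)$ for an ordinary shifted symplectic stack $U$.

\begin{proposition}\label{prop:obstruction}
Suppose that $U_\cl = M' \times \bA^1_z$, with $M'$ smooth and projective, and that $\Theta(U)|_{U_\cl} = z\theta$ with $0 \ne \theta \in H^*(M', \cO)$. Then $U$ has no log symplectic compactification with all $k_i \ge 0$.
\end{proposition}

\begin{proof}
Let $X$ be one. There is a map $\cM^{-1} \to \cO$ that is the identity on $U$, so $\Theta(U)$ extends to $H^*(X, \cO)$. Resolve the closure of the diagonal copy of $U_\cl$ in $X_\cl \times (M' \times \bP^1)$. This gives a smooth proper Deligne--Mumford stack, with a morphism $g$ to $M' \times \bP^1$ that is an isomorphism over $U_\cl$. Quotient singularities are rational, so $Rg_*\cO = \cO$. Hence $z\theta$ extends to $H^*(M' \times \bP^1, \cO) = H^*(M', \cO)$, which is impossible.
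\end{proof}

\subsection{Construction of the Examples}

Let $n \ge 1$. We start from a symplectic graded manifold $U_0$ with zero differential and classical truncation $M = M' \times \bA^1_z$. We then twist it by a cubic Hamiltonian $H$ of total degree $1-n$, whose coefficients are cohomology classes on an abelian variety $A$.

If $n$ is even, let $M' = A$ have dimension $n+2$. Choose $\alpha \in H^2(A, \cO)$ and $\alpha' \in H^n(A, \cO)$ with $\alpha\alpha' \ne 0$. Put
$$
U_0 = T^*[-n]M \times \Spec \bC[x_1, x_2, p_1, p_2], \qquad H = \alpha\, x_1x_2p_2 + z\alpha'\, p_1x_2p_2 .
$$
Here the $x_i$ and $p_i$ are odd variables of degrees $-1$ and $1-n$, with symplectic form $\sum dx_i\,dp_i$.

If $n$ is odd, let $M' = A \times Q$, where $\dim A = 2n+1$ and $Q$ is a smooth quintic threefold. Choose generators $\alpha \in H^{2n+1}(A, \cO)$ and $\gamma \in H^0(Q, \wedge^3T_Q)$. Put
$$
U_0 = T^*[-n]M, \qquad H = z\alpha\,\gamma ,
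$$
where $\gamma$ is viewed as a function of degree $-3n$ on $U_0$.

In both cases, the cubic functions occurring in $H$ Poisson commute with one another, with themselves, and with all functions on $A \times \bA^1$. For even $n$ this holds because odd variables square to zero, and for odd $n$ because $\wedge^5T_Q = 0$.

Fix a finite ordered affine cover of $A$. Let $\TW(-)$ denote the Thom--Whitney resolution of a sheaf on $M$ for the induced cover, with differential $\delta$. Represent $\alpha$ and $\alpha'$ by Thom--Whitney cocycles on $A$. Then $\delta H = 0$ and $\{H, H\} = 0$, so
$$
\cO_U = \big(\TW(\cO_{U_0}),\ \delta + \{H, -\}\big)
$$
is a sheaf of commutative dg algebras on $M$.

Over an affine open subset of $A$, the cocycles have primitives of positive degree. Substituting them in $H$ gives $H'$ with $\delta H' = H$ and $\{H', H\} = 0$. The derivation $\{H', -\}$ is nilpotent, since it raises the Thom--Whitney degree. Its exponential conjugates $\delta + \{H, -\}$ to $\delta$ and preserves the symplectic form. So $U = (M, \cO_U)$ is a derived scheme that is locally equivalent to $U_0$. The form of $U_0$ is closed and invariant under $\{H, -\}$, so it defines a $(-n)$-shifted symplectic form on $U$.

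\begin{proposition}\label{prop:theta}
We have $\Theta(U)|_M = z\theta$ for some non-zero $\theta \in H^*(M', \cO)$.
\end{proposition}

\begin{proof}
Choose torsion-free symplectic connections on the charts of $U_0$, refining the cover as needed. They define a connection $\nabla$ on the Thom--Whitney model. The Atiyah class is the commutator of $\nabla$ with the differential; see \cite{MSX15}. The Hamiltonian vector field of $H$ vanishes to second order along $M$. Therefore $\bT_U|_M = \bT_{U_0}|_M$, with the same form, and
$$
a|_M = a_0 + a_H .
$$
Here $a_0$ is the Atiyah class of $U_0$, and $a_H$ is the third derivative of $H$ along $M$ with one index raised. With that index lowered, both are graded symmetric cubic tensors.

\emph{Even $n$.} There is a global flat connection, so $a_0 = 0$. Hence $\Theta|_M$ is the contraction of the cubic tensor of $H$ with itself. Since the variables are odd, this tensor is the $3$-form $h \wedge x_2 \wedge p_2$ on the quadratic space $\bC^4$, where $h = \alpha x_1 + z\alpha'p_1$ has even coefficients. Its contraction with itself is a non-zero multiple of the Gram determinant of $h, x_2, p_2$. That determinant is $\pm 2z\alpha\alpha'$.

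\emph{Odd $n$.} We have $\bT_U|_M = T_M \oplus \Omega_M[-n]$. By equivariance under scaling of the fibers, $a_0$ has only three components. They are the Atiyah class $a_Q \in H^1(Q, \Sym^2\Omega_Q \otimes T_Q)$ and its two transposes. The class $a_H$ maps $\Omega_M \otimes \Omega_M$ to $T_M$, and it is given by the tensor $z\alpha\gamma$, suitably normalized. Put
$$
I = z\alpha\,\langle \tr(a_Q^3), \gamma \rangle .
$$
The antisymmetrization of $\tr(a_Q^3)$ is a non-zero multiple of $\mathrm{ch}_3(Q) = c_3(Q)/2$, and $\int_Q c_3(Q) = -200$. So $I \ne 0$.

Now expand $\Theta|_M = \langle \tau_3, \kappa \rangle$, which has degree four in $a$. The term without $a_H$ is pulled back from $H^{2n+4}(Q, \cO) = 0$. The terms with two or more factors $a_H$ vanish, because $\alpha^2 = 0$. Four linear terms remain.

In the first, $a_H$ occurs in $\kappa$. The summands $T_M$ and $\Omega_M[-n]$ contribute equally to the trace, since $\mathrm{ch}_3(\Omega_M[-n]) = \mathrm{ch}_3(T_M)$ for odd $n$. So this term is $\pm 2I$.

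In the other three, $a_H$ occurs in $\tau_3$. They are equal, by cyclicity of the trace and symmetry of $\kappa$. Each is a sum of two contractions, in which the three copies of $a_Q$ form an oriented cycle and are each joined to one index of $\gamma$. Such a contraction is $\pm I$.

Hence $\Theta|_M = (\pm 2 + 3l)I$ for some integer $l$, and this is non-zero.
\end{proof}

\begin{example}[Shift $0$]\label{eg:zero}
Let $A$ be an abelian surface with volume form $\nu$, and let $f$ be a non-constant rational function on $A$. Let $U$ be the complement of the zeros and poles of $f$, with $\omega = f\nu$. Suppose that $X \to \cA^m$ is a log symplectic compactification. Its relative cotangent complex is connective and self-dual up to a line bundle, so $X \to \cA^m$ is smooth. Thus $X$ is a smooth proper orbifold containing $U$ as a dense open substack, and $\mathrm{div}(\omega) = -\sum(1+k_i)\D_i$, where the $\D_i$ are the boundary divisors. Since $X$ and $A$ are birational, they have the same regular $2$-forms. If all $k_i < 0$, then $\omega$ is regular on $X$, hence on $A$. If all $k_i \ge 0$, then $1/f = \nu/\omega$ is regular on $X$. In both cases $f$ is constant, a contradiction. $\blacksquare$
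\end{example}

\begin{proof}[Proof of Theorem \ref{thm:no}]
For $n \ge 1$, combine Propositions \ref{prop:obstruction} and \ref{prop:theta}. For $n = 0$, use Example \ref{eg:zero}.
\end{proof}

\end{document}
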